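\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tV}{\widetilde V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The structure of vertex operator algebras generated by parafermions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Unitary vertex operator algebras of moonshine type generated by $sl_2$
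parafermion subalgebras of $\sigma$-type are studied. If the subalgebras
have large levels and are nearly orthogonal, the algebra is shown to be the
parafermion vertex operator algebra of a fine grading of a semisimple Lie
algebra. In particular, it is rational and $C_2$-cofinite. An analogue of
Serre's theorem for $K(\g,k)$ is obtained at every level $k\ge2$.
\end{abstract}

\section{Introduction}

This paper deals with the converse of the generator theorem of Dong and Wang
\cite{DW1}. We classify the unitary vertex operator algebras of moonshine
type generated by nearly orthogonal $sl_2$ parafermion subalgebras of
$\sigma$-type and of large level. At level two these subalgebras are Ising
models, and the corresponding problem was solved in \cite{Ma}, \cite{JLY1},
\cite{JLY2}. We know of no earlier classification at higher levels.

Parafermions come from conformal field theory \cite{ZF}, \cite{G}, and their
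relation with the $Z$-algebras of Lepowsky and Wilson is explained in
\cite{DL}. For a simple Lie algebra $\g$, the parafermion vertex operator
algebra $K(\g,k)$ is the commutant of the Heisenberg subalgebra in the
integrable affine vertex operator algebra of level $k$. By \cite{DW1}, each
positive root $\alpha$ gives a subalgebra $P_\alpha\cong K(sl_2,k_\alpha)$,
and these generate $K(\g,k)$. This led to proofs that $K(\g,k)$ is
$C_2$-cofinite \cite{ALY1} and rational \cite{ALY2}, \cite{DR}. Parafermion
subalgebras have recently been used to prove the rationality of the Haagerup
vertex operator algebras as well (see \cite{DJX}).

Dong and Wang proposed that $K(sl_2,k)$ should play the part that $sl_2$
plays in Lie theory. There the building blocks do more than generate: their
relative position determines the algebra, and the possible positions can be
classified. Our purpose is to prove statements of this kind for parafermions.

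Let $V$ be a simple unitary vertex operator algebra with $V_1=0$, generated
by subalgebras $P_i\cong K(sl_2,k_i)$, $1\le i\le r$, with Virasoro vectors
$\omega_i$. We assume that each $P_i$ is of $\sigma$-type \cite{LY}, that is,
its Miyamoto automorphism is trivial. The main result (Theorem \ref{main})
gives an absolute constant $\epsilon>0$, independent of $r$ and of the
central charge, with the following property. If $k_i\ge1/\epsilon$ and
$\la\omega_i,\omega_j\ra\le\epsilon$ for $i\ne j$, then
$$V\cong K(\g,H,\ell)=\mathrm{Com}\big(M(\h),L_\g(\ell,0)^H\big).$$
Here $\g$ is a semisimple Lie algebra, $H$ is the diagonalizable group of a
fine grading of $\g$, and $M(\h)$ is the Heisenberg vertex operator algebra
of $\h=\g^H$. A maximal torus $H$ gives the usual parafermion algebras.
Conversely, every $K(\g,H,\ell)$ of large level satisfies the hypotheses.
Neither a Lie algebra nor rationality is assumed.

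Two further results need no largeness of the levels. We attach bilinear forms
on $\Z^r$ to the $P_i$, and the algebras $K(\g,H,\ell)$ are exactly those for
which such a form can be positive semidefinite (Theorem \ref{semi}). Also,
for $k\ge2$ the algebra $K(\g,k)$ is determined by the levels and the inner
products $\la\omega_i,\omega_j\ra$ of its simple roots (Theorem \ref{serre}).

It is known from \cite{ZF} that a parafermion and a free boson combine into
an $sl_2$ current. We do this for all the $P_i$ at once. The free bosons may
then have indefinite signature, and the main difficulty is to exclude this.
A positivity argument in the spirit of the conformal bootstrap \cite{RRTV}
shows that two roots with a small inner product have a much smaller one.
Smallness is therefore preserved by reflections, much as it is preserved by
commutators in the Zassenhaus lemma for discrete groups. This forces the form
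to be positive semidefinite. Our constant $\epsilon$ is explicit but very
small, and we do not obtain a classification of arbitrary systems of
$\sigma$-type.

In Section 2 we define $K(\g,H,\ell)$ and find its generators. In Section 3
we construct the vertex algebra $\tV$ which contains the currents. Section 4
treats the positive semidefinite case, and Section 5 contains the positivity
argument and the main theorem.

The basic theory of vertex algebras is used as in \cite{LL}, and unitarity as
in \cite{DLin}.

\section{Vertex operator algebras $K(sl_2,k)$ and $K(\g,H,\ell)$}

We write $Y(v,z)=\sum v_nz^{-n-1}$, and $v(n)=v_n$ if $v$ has weight one. For
a quadratic space $\h$, we denote the Heisenberg vertex algebra by $M(\h)$
and its Fock modules by $M(\h,\lambda)$.

Let $k\ge2$. Let $L(k,0)$ be the simple affine vertex operator algebra of
$sl_2$, with standard generators $e,f,h$ and antilinear involution
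$e\mapsto-f$, $f\mapsto-e$, $h\mapsto-h$. The commutant $P=K(sl_2,k)$ of $h$
has a Virasoro vector $\omega_P$ given by
\begin{equation}\label{ef}
e(-1)f=(k+2)\omega_P+\tfrac1{2k}h(-1)h+\tfrac12h(-2)\1 .
\end{equation}
We recall some facts from \cite{DLY}, \cite{ALY1}, \cite{ALY2}, \cite{DW2}.
The algebra $P$ is rational and $C_2$-cofinite, so all its weak modules are
completely reducible. Its commutant is the lattice vertex operator algebra
$V_{\Z\gamma}$, where $(\gamma,\gamma)=2k$ and $h=\gamma(-1)\1$. The
irreducible $L(k,0)$-modules decompose as
\begin{equation}\label{dec}
L(k,d)=\bigoplus_{m\in\Z/2k\Z,\ m\equiv d\ (2)}M^d_m\otimes
V_{\Z\gamma+m\gamma/2k},\qquad 0\le d\le k.
\end{equation}
The $M^d_m$ are all the irreducible $P$-modules, and the only isomorphisms
among them are $M^d_m\cong M^{k-d}_{m+k}$. One may always take $|m|\le d$,
and then the lowest weight is
\begin{equation}\label{eta}
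\eta_k(d,m)=\frac{d(d+2)}{4(k+2)}-\frac{m^2}{4k}
\ \ge\ \frac{|m|(k-|m|)}{2k(k+2)},
\end{equation}
with equality for $d=|m|$. The class of $m$ modulo $k$ is additive under
fusion. So a vertex algebra containing $P$ has an automorphism $\tau_P$
acting on $M^d_m$ as $e^{2\pi\sqrt{-1}m/k}$.

A \emph{parafermion subalgebra of level $k$} of a unitary vertex operator
algebra is an embedded copy of $K(sl_2,k)$, the embedding being compatible
with weights and antilinear involutions. It is of \emph{$\sigma$-type} if
$\tau_P=1$ (see \cite{Mi1} for $k=2$ and \cite{LY} in general).

We need three elementary lemmas.

\begin{lem}\label{inner}
Let $B=\bigoplus_{n\ge0}B_n$ be a vertex algebra with $B_0=\C\1$ which
contains $L(k,0)$ as a graded subalgebra. If $v\in B_2$ commutes with $h$ and
$v_1e=\eta e$, then $(\omega_P)_3v=\frac{k\eta}{k+2}\1$.
\end{lem}

\begin{proof}
The vectors $e(2)v$, $f(2)v$, $v_2e$ have weight zero and nonzero
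$h(0)$-eigenvalue, so they vanish. Skew symmetry gives $e(1)v=\eta e$. By
\eqref{ef}, $(k+2)(\omega_P)_3v=f(2)e(0)v+f(1)e(1)v=k\eta\1$.
\end{proof}

\begin{lem}\label{product}
Let $U$ be a vertex algebra graded by the free abelian group
$Q=\bigoplus_{i=1}^r\Z\alpha_i$. Suppose that $U$ is generated by graded
subalgebras $L_i$ with degrees in $\Z\alpha_i$. Then the degree zero part
$U^0$ is generated by the $L_i^0$.
\end{lem}

\begin{proof}
For subalgebras $A,B$, the span of the $a_nb$ with $a\in A$, $b\in B$ is an
$A$-module \cite[Corollary 4.2]{DM}. By skew symmetry it is also a
$B$-module, so it is the subalgebra generated by $A$ and $B$. Hence $U$ is
spanned by the vectors $u^1_{n_1}\cdots u^r_{n_r}\1$ with $u^i\in L_i$
homogeneous. Such a vector has degree zero only if every $u^i$ does.
\end{proof}

\begin{lem}\label{descent}
Let $U=\bigoplus_{n\ge0,\lambda\in Q}U_n^\lambda$ be a vertex algebra graded
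by weight and by $Q$. Let $\pi$ be a weight preserving homomorphism of $U$
onto a simple vertex algebra $\bar U$ with $\bar U_0=\C\1$. Assume that
$Z=\{\lambda\mid\pi(U_0^\lambda)\ne0\}$ is a subgroup. Then a character of
$Q$ induces an automorphism of $\bar U$ if and only if it is trivial on $Z$.
The fixed point subalgebra of $\Hom(Q/Z,\C^\times)$ is $\pi(U^0)$.
\end{lem}

\begin{proof}
The kernel of $\pi$ is the largest ideal, graded by weight, whose weight zero
part is killed by $\pi$. A character preserves $\pi|_{U_0}$ exactly when it
is trivial on $Z$. This proves the first assertion. The fixed points are
spanned by the $\pi(U^\lambda)$, $\lambda\in Z$. Take $a\in U_0^{-\lambda}$
with $\pi(a)=\1$. Then $\pi(U^\lambda)=\pi(a_{-1}U^\lambda)\subset\pi(U^0)$.
\end{proof}

Now let $\g$ be a finite dimensional semisimple Lie algebra, and let $H$ be a
diagonalizable subgroup of $\Aut\g$ which is its own centralizer. The weight
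spaces $\g^\mu$ of $H$ form a fine grading of $\g$ (see \cite{EK}), and
$\h=\g^H$ is the Lie algebra of $H$. We assume that no simple ideal of $\g$
commutes with $\h$. Let $\ell$ be an $H$-invariant choice of a positive
integral level for each simple ideal, and let $L_\g(\ell,0)$ be the simple
affine vertex operator algebra. We define
$$K(\g,H,\ell)=\mathrm{Com}\big(M(\h),L_\g(\ell,0)^H\big).$$

Use the form $(a,b)\1=a(1)b$ on $\g$, and let $\bar\mu\in\h$ be the weight of
$\h$ on $\g^\mu\ne0$. We call $\mu$ a \emph{real root} if $\bar\mu\ne0$. In
this case $[a,b]=(a,b)\bar\mu$ for $a\in\g^\mu$, $b\in\g^{-\mu}$, which gives
an $sl_2$-triple $e_\mu,f_\mu,h_\mu$. As $\ad f_\mu$ maps $\g^\mu$
injectively to $\C\bar\mu$, we have $\dim\g^\mu=1$ (cf.\ \cite{E}). The
triple generates $L(k_\mu,0)$ with $k_\mu=2/(\bar\mu,\bar\mu)$. Its
parafermion subalgebra $P_\mu$, with Virasoro vector $\omega_\mu$, lies in
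$K(\g,H,\ell)$. It is trivial if $k_\mu=1$.

\begin{thm}\label{examples}
$K(\g,H,\ell)$ is simple, unitary, rational and $C_2$-cofinite, and its
weight one subspace is zero. It is generated by the $P_\mu$ with $k_\mu\ge2$,
and these are parafermion subalgebras of $\sigma$-type. Moreover,
$\la\omega_\mu,\omega_\nu\ra\le6/k_\mu$ for $\nu\ne\pm\mu$.
\end{thm}

\begin{proof}
Put $L=L_\g(\ell,0)$ and $K=K(\g,H,\ell)$. Clearly $K_1=0$. The maximal
compact subgroup of $H$ preserves a compact real form of $\g$. The
corresponding antilinear involution $\phi$ of $L$ preserves $K$, and we can
arrange that $\phi e_\mu=-f_\mu$. So $K$ is unitary, hence simple, and the
$P_\mu$ are parafermion subalgebras. They are of $\sigma$-type by
\eqref{dec}, since $h_\mu(0)$ vanishes on $K$.

Write $H$ as the product of a torus and a finite abelian group $F$. Then
$L^F$ is rational and $C_2$-cofinite \cite{Mi2}, \cite{CM}. It contains a
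lattice vertex operator algebra whose lattice spans $\h$. The commutant $K$
of such a subalgebra is again rational and $C_2$-cofinite \cite{CKLR}.

Let $\pm\mu_1,\dots,\pm\mu_r$ be the real roots. Their root vectors generate
an ideal of $\g$ whose complement commutes with $\h$, so they generate $\g$.
Let $Q=\bigoplus\Z\alpha_i$, and let $U\subset L\otimes\C[Q]$ be generated by
the $e_{\mu_i}\otimes t^{\alpha_i}$ and $f_{\mu_i}\otimes t^{-\alpha_i}$.
Setting $t=1$ maps $U$ onto $L$. The set $Z$ of Lemma \ref{descent} is closed
under addition. It is a group, as $\phi$ combined with $t\mapsto t^{-1}$
preserves $U$. The characters of $Q$ which descend to $L$ form an abelian
subgroup of $\Aut\g$ containing $H$, hence equal to $H$. By Lemmas
\ref{descent} and \ref{product}, $L^H$ is generated by $\h$ and the $P_\mu$.
Thus the $P_\mu$ generate $K$.

For $\nu\ne\pm\mu$, the vector $e_\nu$ lies in the top level of a module
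$L(k_\mu,d)$. If $m$ is its $h_\mu(0)$-eigenvalue, Lemma \ref{inner} gives
\begin{equation}\label{angle}
\la\omega_\mu,\omega_\nu\ra=\frac{k_\nu}{k_\nu+2}\,\eta_{k_\mu}(d,m).
\end{equation}
The nonzero weights of $\h$ on $\g$ form a possibly nonreduced root system,
so $d\le4$. The last assertion follows.
\end{proof}

\begin{rmk}
If $\g$ is simple and $H$ is a maximal torus, we recover $K(\g,k)$ and the
generators of \cite{DW1}. For another example, let $\g$ be a sum of $n$
copies of a simple Lie algebra, and let $H$ be generated by the diagonal
maximal torus and the cyclic permutation. For $n=2$, level one and a simply
laced root lattice $X$, this gives $V_{\sqrt2X}^+$, which is familiar from
the Ising case.
\end{rmk}

\section{Vertex algebra $\tV$}

Put $L=L(k,0)$ and $R=P\otimes V_{\Z\gamma}\subset L$. Call an irreducible
$R$-module $N=M^d_m\otimes V_{\Z\gamma+n\gamma/2k}$ \emph{liftable} if
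$n\equiv m\pmod k$. By \eqref{dec}, it then occurs in exactly one irreducible
$L$-module $\widehat N$, and with multiplicity one. Hence
\begin{equation}\label{frob}
\Hom_L(\widehat N,X)=\Hom_R(N,X)
\end{equation}
for every weak $L$-module $X$. As $L$ is a simple current extension of $R$,
every intertwining operator among liftable modules $N,N',N''$ extends to an
$L$-intertwining operator among $\widehat N,\widehat N',\widehat N''$
\cite{Y}, \cite{CKM}.

A conformal vertex algebra will be $\Z$-graded by $L(0)$, with no lower bound
on the weights and no finiteness condition.

\begin{lem}\label{induce}
Let $(A,\omega)$ be a conformal vertex algebra containing $R$. Assume that
$\omega-\omega_R$ commutes with $R$ and that
$\tau_P=\exp(2\pi\sqrt{-1}\,h(0)/k)$ on $A$, so that
$A=\bigoplus_NN\otimes D_N$ with $N$ liftable. Then
$\widehat A=\bigoplus_N\widehat N\otimes D_N$ is a conformal vertex algebra
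with conformal vector $\omega$, generated by its subalgebras $A$ and $L$. The
commutant of $R$ in $A$ commutes with $L$. Two homomorphisms $A\to B$ and
$L\to B$ which agree on $R$, both linear or both antilinear, extend to a
homomorphism $\widehat A\to B$.
\end{lem}

\begin{proof}
Grade the $D_N$ by $L(0)-L_R(0)$. Taking homogeneous matrix coefficients of
the vertex operator of $A$ in the multiplicity spaces gives $R$-intertwining
operators times powers of $z$. The spaces of intertwining operators are
finite dimensional, so
$$Y(n\otimes b,z)(n'\otimes b')=\sum_s\mathcal Y_s(n,z)n'\otimes G_s(b,z)b',$$
where $\mathcal Y_s$ runs through bases of these spaces. Finitely many matrix
coefficients separate the $\mathcal Y_s$, so each $G_s(b,z)b'$ is a lower
truncated series. Replace each $\mathcal Y_s$ by its extension. This defines
fields $Y(a,z)$, $a\in A$, on $\widehat A$. They have integral powers, since
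the weights of $\widehat N$ and $N$ are congruent modulo $\Z$. They are local
with the fields $Y(v,x)$, $v\in L$, and agree with them on $R$.

We use the following observation. Let $C(z_1,\dots,z_p)$ be an operator
valued series which kills $A$. Suppose that for each $v\in L$ some power of
$\prod_i(x-z_i)$ kills $[Y(v,x),C]$. Then $C=0$. Indeed, the same power kills
$CY(v,x)a$ for $a\in A$. This series is lower truncated in $x$, so it
vanishes, and the vectors $v_na$ span $\widehat A$.

Taking $C=(z_1-z_2)^p[Y(a,z_1),Y(b,z_2)]$ for large $p$ shows that the fields
of $A$ are mutually local. A vector commuting with $R$ is killed by
$L_R(-1)$, so it is vacuum-like for $L$ \cite{Li}, and its field commutes
with those of $L$. This applies to $\omega-\omega_R$. Hence $T=\omega_0$ is a
translation operator for the fields of $L$. It is one for those of $A$ too,
as we see by taking $C=[T,Y(a,z)]-\frac d{dz}Y(a,z)$. The existence theorem
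\cite[Theorem 5.7.1]{LL} now makes $\widehat A$ a vertex algebra, and
$\omega_1$ grades it.

Finally, \eqref{frob} extends $A\to B$ to a map $\iota$ of $L$-modules. The
argument above applied to $\iota Y(a,z)-Y(\iota a,z)\iota$ shows that $\iota$
is a homomorphism.
\end{proof}

\emph{From now on $V$ is a simple unitary vertex operator algebra with
$V_1=0$, generated by parafermion subalgebras $P_1,\dots,P_r$ of
$\sigma$-type.} We write $k_i,\omega_i,\tau_i,L_i,e_i,f_i,h_i,\gamma_i$ for
the objects attached to $P_i$.

Lemma \ref{induce} applied to $V\otimes V_{\Z\gamma_i}$ gives a vertex
algebra $V^{(i)}\supset L_i$, in which the kernel of $h_i(0)$ is
$V\otimes M(\C\gamma_i)$. All eigenvalues of $h_i(0)$ are even, so each
weight space is generated by its intersection with this kernel as an
$sl_2$-module. Thus $V^{(i)}$ has no negative weights, $V^{(i)}_0=\C\1$ and
$V^{(i)}_1=sl_2$. So for $i<j$ there is $t_{ij}\in\R/\Z$ with
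$$\tau_je_i=e^{2\pi\sqrt{-1}t_{ij}}e_i,\qquad
\tau_jf_i=e^{-2\pi\sqrt{-1}t_{ij}}f_i .$$
A \emph{Cartan form} is a symmetric bilinear form on
$Q=\bigoplus_{i=1}^r\Z\alpha_i$ such that
$$(\alpha_i,\alpha_i)=2/k_i,\qquad
(\alpha_i,\alpha_j)\equiv t_{ij}\pmod\Z\quad(i<j).$$
It is \emph{reduced} if $|(\alpha_i,\alpha_j)|\le1/2$ for $i\ne j$.

\begin{lem}\label{cartan}
For a Cartan form, $k_i(\alpha_i,\alpha_j)\in\Z$ for all $i,j$. If the form
is reduced, $i\ne j$ and $t=|(\alpha_i,\alpha_j)|$, then
$$\la\omega_i,\omega_j\ra\ge\frac{k_ik_j}{(k_i+2)(k_j+2)}\cdot\frac{t(1-t)}2
\ge\frac t{16}.$$
\end{lem}

\begin{proof}
Let $i<j$. We have $k_jt_{ij}=0$ since $\tau_j^{k_j}=1$. We have
$k_it_{ij}=0$ since $\tau_j$ fixes $e^{\gamma_i}$, which is a multiple of
$e_i(-1)^{k_i}\1$. In $V^{(i)}$ we have $(\omega_j)_1e_i=\eta e_i$, and
$\eta\ge k_jt(1-t)/2(k_j+2)$ by \eqref{eta}. Now use Lemma \ref{inner}.
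\end{proof}

Fix a Cartan form. Then $\Gamma=\bigoplus\Z\gamma_i$, with
$\gamma_i=k_i\alpha_i$, is an even lattice. Embed $Q$ in a nondegenerate real
quadratic space $\h_\R$ so that the $\alpha_i$ are linearly independent, and
let $\h$ be its complexification. Let
$V_\Gamma=\bigoplus_{\lambda\in\Gamma}M(\h,\lambda)$ be the lattice vertex
algebra. We identify $\h$ with $M(\h)_1$ and write
$\lambda^2=(\lambda,\lambda)$.

\begin{prop}\label{envelope}
There is a conformal vertex algebra $\tV=\bigoplus_{\lambda\in Q}\tV^\lambda$
containing $V\otimes V_\Gamma$, with the same conformal vector, such that:

(1) $\tV^\lambda=J^\lambda\otimes M(\h,\lambda)$, where $J^0=V$, and the
$J^\lambda$ are graded weak $V$-modules whose weights have a common lower
bound.

(2) Each $P_i\otimes V_{\Z\gamma_i}$ extends to a copy of $L_i$ in $\tV$,
with $e_i\in\tV_1^{\alpha_i}$ and $f_i\in\tV_1^{-\alpha_i}$.

(3) The involutions of $V$ and of the $L_i$ extend to an antilinear
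involution $\phi$ of $\tV$ which is $-1$ on $\h_\R$.

(4) The Hermitian form of $V$ extends to a nondegenerate, possibly
indefinite, Hermitian form $\la a,b\ra=B(\phi a,b)$, where $B$ is an
invariant bilinear form. The $\tV_n^\lambda$ are mutually orthogonal. If
$a\in\tV_1$ and $L(1)a=0$, then $a(n)^*=-(\phi a)(-n)$.
\end{prop}

\begin{proof}
Put $A_0=V\otimes V_\Gamma$. We obtain $A_j$ from $A_{j-1}$ by applying Lemma
\ref{induce} to $P_j\otimes V_{\Z\gamma_j}$. For this we need
$\tau_j=\exp(2\pi\sqrt{-1}\,\alpha_j(0))$ on $A_{j-1}$, and it suffices to
check this on generators. Both sides are trivial on $V$, and on $V_\Gamma$ by
Lemma \ref{cartan}. They agree on $e_i,f_i$ for $i<j$ by the definition of
$t_{ij}$, because $V^{(i)}$ maps to $A_{j-1}$.

Since $\alpha_j^\perp$ commutes with $L_j$, the vector $e_j$ has degree
$\alpha_j$. The summands added at step $j$ have degrees whose
$\alpha_j$-coordinate is not divisible by $k_j$. So the degree zero part
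remains $V\otimes M(\h)$. On $\widehat N\otimes D_N$, the fields of
$\alpha_j$ and $\omega_j$ act on the first factor, and those of
$\alpha_j^\perp$ and $\omega_V-\omega_j$ on the second. There are finitely
many $N$, and $(\omega_j)_1$ has nonnegative eigenvalues. Hence (1) passes
from $A_{j-1}$ to $A_j$.

Take an antilinear automorphism of $V_\Gamma$ which is $-1$ on $\h_\R$. After
composing it with a character of $\Gamma$, we may assume that it agrees with
the involution of $L_i$ on each $V_{\Z\gamma_i}$. Lemma \ref{induce} then
gives $\phi$ on $A_r$, and $\phi^2=1$ on generators.

By (1), $L(1)$ is locally nilpotent. The coefficient of $\1$ in the degree
zero component is a functional on $(A_r)_0$ killing $L(1)(A_r)_1$. It
therefore defines a symmetric invariant form $B$ \cite{Li}, \cite{R}. The
radical of $B$ is a proper graded ideal stable under $\phi$, and it meets
$V\otimes V_\Gamma$ and the $L_i$ trivially. Let $\tV$ be the quotient of
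$A_r$ by the radical.
\end{proof}

The next lemma uses the classical degree count for four point functions of
parafermion currents (cf.\ \cite{ZF}).

\begin{lem}\label{weights}
If $\tV_n^\lambda\ne0$, then either $n-\lambda^2/2=0$ or
$n-\lambda^2/2\ge1/2$.
\end{lem}

\begin{proof}
Let $\Delta(\lambda)$ be the lowest weight of $J^\lambda\ne0$. We claim that
if $\Delta(\lambda)\ne0$, then $J^{2\lambda}\ne0$ and
\begin{equation}\label{double}
\Delta(2\lambda)\le4\Delta(\lambda)-2 .
\end{equation}
As $\Delta$ is bounded below, iterating \eqref{double} excludes negative
values. Then \eqref{double} excludes values in $(0,1/2)$, and the lemma
follows.

Let $0\ne a\in\tV^\lambda$ have the lowest weight
$n=\Delta(\lambda)+\lambda^2/2$. By Proposition \ref{envelope} (3) and (4),
there is a lowest weight vector $b\in\tV^{-\lambda}_n$ with $a_{2n-1}b=\1$.
Since $\tV^0_1=\h$, applying $\mu(1)$ for $\mu\in\h$ shows that
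$$Y(a,z)b=z^{-2n}\big(\1+z\lambda(-1)\1+O(z^2)\big).$$
Take a functional $a'$ supported on $\tV_n^\lambda$ with $a'(a)=1$, and put
$x=w/z$. By locality and associativity,
$$a'\big(Y(a,z)Y(b,w)a\big)=w^{-2n}(1-x)^{-2n}F(x)$$
for a Laurent polynomial $F$. The expansion at $w=0$ shows that $F$ is a
polynomial with $F(0)=1$. The expansion at $z=w$ gives
$$x^{-2n}F(x)=1+(x^{-1}-1)\lambda^2+O((1-x)^2).$$
Thus $F(1)=1$ and $F'(1)=2\Delta(\lambda)\ne0$, so $\deg F\ge2$. The
expansion at $z=0$ shows that $Y(a,z)a$ has a nonzero coefficient of weight
$4n-\deg F$. Hence $\Delta(2\lambda)+2\lambda^2\le4n-2$, which is
\eqref{double}.
\end{proof}

\section{Positive semidefinite Cartan forms}

Our first classification theorem holds at all levels.

\begin{thm}\label{semi}
If some Cartan form is positive semidefinite, then $V$ is isomorphic to some
$K(\g,H,\ell)$, with $P_i$ corresponding to $P_{\mu_i}$ for a real root
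$\mu_i$. If the form is positive definite, then $H$ is a maximal torus, so
$V$ is a tensor product of parafermion vertex operator algebras of simple Lie
algebras. Conversely, the generators of $K(\g,H,\ell)$ in Theorem
\ref{examples} have a positive semidefinite Cartan form.
\end{thm}

\begin{proof}
Let $Q_0$ be the radical of $Q$, and write $\C Q=\C Q_0\oplus\ft$. Let
$U\subset\tV$ be generated by the $L_i$. By Lemma \ref{product},
$U^0=V\otimes M(\C Q)$. We divide the proof into three steps.

{\bf Step 1.} We construct an affine quotient of $U$. By Lemma \ref{weights},
$U$ has no negative weights, and the degrees occurring in $U_0$ lie in $Q_0$.
So $e_i(n)$ and $f_i(n)$ kill $U_0$ for $n\ge0$, and $U_0$ is central. The
subspace $\C Q_0\subset U_1$ is central as well, and generates a proper ideal
$I$.

Let $\omega'=\omega_V+\omega_\ft$, and let $\delta_i$ be the component of
$\alpha_i$ in $\C Q_0$. Then $\omega'_1e_i=e_i$ and
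$L(-1)e_i-\omega'_0e_i=\delta_i(-1)e_i\in I$, and similarly for $f_i$. Hence
$\omega'$ is a conformal vector of $U/I$ giving the same weights.

Let $\bar U$ be a simple quotient of $U/I$, and $\pi:U\to\bar U$ the
projection. As $\bar U$ has countable dimension, Schur's lemma gives
$\bar U_0=\C\1$. The simple algebras $L_i$ and $V\otimes M(\ft)$ embed in
$\bar U$. It follows that $\g=\bar U_1$ is a Lie algebra generated by the
$e_i,f_i$, and that $\bar U$ is its simple affine vertex algebra. In
particular, the form $a(1)b$ on $\g$ is nondegenerate.

The set $Z$ of Lemma \ref{descent} lies in $Q_0$ and is closed under
addition. It contains $\Gamma\cap Q_0$, since the vectors $e^\lambda$ with
$\lambda\in\Gamma\cap Q_0$ are invertible in $U_0$. So $Z$ is a subgroup of
finite index in $Q_0$. By that lemma, $H=\Hom(Q/Z,\C^\times)$ acts on
$\bar U$, and
\begin{equation}\label{fixed}
\bar U^H=V\otimes M(\ft),\qquad\g^H=\ft .
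\end{equation}
The action on $\g$ is faithful, and the identity component of $H$ is
$\exp(\ad\ft)$.

{\bf Step 2.} We show that $\g$ is finite dimensional and semisimple. The
degrees $\lambda$ occurring in $U_1$ satisfy $\lambda^2\le2$. So only
finitely many $\mu\in Q/Z$ occur in $\g$. Call $\mu$ real if
$\mu\notin Q_0/Z$. As in Section 2, a real weight space is one dimensional
and belongs to an $sl_2$-triple. Every other weight space is spanned by
brackets of the $e_i,f_i$ with real weight spaces. Thus $\dim\g<\infty$.

If $\g$ is not semisimple, it has a nonzero $H$-stable abelian ideal
$\mathfrak a$. This contains no $sl_2$-triple, so it has no real weights.
Hence it commutes with all $e_i,f_i$. Then it is orthogonal to $[\g,\g]=\g$,
a contradiction.

{\bf Step 3.} We check the conditions on $H$ and on the level. No simple
ideal commutes with $\ft$, since the generators $e_i,f_i$ have nonzero
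$\ft$-weights. Choose a Cartan subalgebra containing $\ft$. Each simple ideal
then has a long root vector $x$ of nonzero $\ft$-weight. By Lemma
\ref{weights}, $x(-1)^n\1=0$ for large $n$. So the levels are positive
integers, and $\bar U=L_\g(\ell,0)$.

Let $g\in\Aut\g$ commute with $H$. It fixes $\ft$ pointwise, so it multiplies
opposite real weight spaces by inverse scalars. Therefore it preserves
$(a,b)$ whenever $a$ has real weight. By invariance it preserves the whole
form, and so it extends to $\bar U$. The extension is induced by a character
of $Q$, and Lemma \ref{descent} gives $g\in H$. Now \eqref{fixed} shows that
$V\cong K(\g,H,\ell)$. If $Q_0=0$, then $H$ is a torus and is its own
centralizer, so it is a maximal torus.

For the converse, let $V=K(\g,H,\ell)$ and $P_i=P_{\mu_i}$. By Lemma
\ref{induce}, $V^{(i)}$ maps to $L_\g(\ell,0)$, where
$\tau_j=\exp(2\pi\sqrt{-1}\,\bar\mu_j(0))$ by \eqref{dec}. So the numbers
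$(\bar\mu_i,\bar\mu_j)$ define a Cartan form.
\end{proof}

We deduce an analogue of Serre's theorem.

\begin{thm}\label{serre}
Let $\g$ be a simple Lie algebra with simple roots $\beta_1,\dots,\beta_r$,
and let $k\ge2$. Suppose that $k_i=k_{\beta_i}$ and
$\la\omega_i,\omega_j\ra=\la\omega_{\beta_i},\omega_{\beta_j}\ra$ for all
$i,j$, the right hand sides being computed in $K(\g,k)$. Then
$V\cong K(\g,k)$.
\end{thm}

\begin{proof}
In our normalization $(\beta_i,\beta_j)=-1/\gcd(k_i,k_j)$ for adjacent simple
roots. For two distinct simple roots, \eqref{angle} holds with $d=|m|\le3$.
So the first inequality of Lemma \ref{cartan} is an equality for
$t=|(\beta_i,\beta_j)|$. Hence a reduced Cartan form of $V$ satisfies
$|(\alpha_i,\alpha_j)|\le|(\beta_i,\beta_j)|$. By integrality,
$(\alpha_i,\alpha_j)$ is $0$ or $\pm(\beta_i,\beta_j)$.

The Dynkin diagram is a tree. After changing the signs of some $\alpha_i$, we
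therefore have the form of the diagram with some edges deleted. It is
positive definite. By Theorem \ref{semi} and its proof, the $\alpha_i$ are
roots of a semisimple Lie algebra $\g'$ generated by the $e_i,f_i$, and $V$
is its parafermion algebra.

Apply \eqref{angle} in $\g'$ with $\mu=\alpha_j$ and $\nu=\alpha_i$. The
hypothesis gives $\eta_{k_j}(d,m)<3/2(k_j+2)$, whereas $d\ge|m|+2$ would give
$\eta_{k_j}(d,m)\ge2/(k_j+2)$. Thus $d=|m|=-m$, and $[f_j,e_i]=0$. Moreover
$m=0$ forces $\la\omega_i,\omega_j\ra=0$, so no edge was deleted. Hence the
$e_i,f_i$ are Chevalley generators of $\g'\cong\g$, and the level is $k$.
\end{proof}

\section{Parafermion subalgebras of large level}

We return to an arbitrary Cartan form. The automorphism
$$\exp(e_i(0))\exp(-f_i(0))\exp(e_i(0))$$
of $\tV$ commutes with $\phi$, preserves the Hermitian form, and acts on $\h$
as the reflection in $\alpha_i$. Let $W$ be the group generated by these
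reflections. We call the elements of the orbits $W\alpha_i$ \emph{roots}. For
each root $\alpha$ we obtain a copy $L_\alpha$ of $L(k_\alpha,0)$, where
$k_\alpha=2/\alpha^2$. Its generators satisfy $e_\alpha\in\tV_1^\alpha$,
$h_\alpha=k_\alpha\alpha$ and $\phi e_\alpha=-f_\alpha$.

Put $\delta=10^{-8}$. The following estimate is the key step.

\begin{prop}\label{gap}
Let $\alpha,\beta$ be roots with $k_\alpha\ge\delta^{-2}$. If
$|(\alpha,\beta)|\le\delta$, then $|(\alpha,\beta)|\le28\,k_\alpha^{-3/5}$.
\end{prop}

\begin{proof}
Write $k,e,f$ for $k_\alpha,e_\alpha,f_\alpha$, and put $m=k(\alpha,\beta)$.
Decompose $e_\beta$ into isotypic components under $e(0),f(0)$. They are
orthogonal, so one of them has nonzero norm. It generates an irreducible
$sl_2$-module $E$ of highest weight $d\ge|m|$. Let $x\in\tV_1^\xi$ be a
lowest weight vector of $E$, normalized so that $\la x,x\ra=s=\pm1$. Put
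$\theta=d/k$. Then
$$(\xi,\alpha)=-\theta,\qquad\xi^2=\beta^2+\frac{d^2-m^2}{2k}>0 .$$
Lemma \ref{weights} gives $\xi^2\le2$. So $d^2\le m^2+4k$ and
$\theta\le3\delta$. We prove that $d\le28k^{2/5}$. We may assume $d\ge12$,
and we put
$$N=\big\lfloor\min\{d/12,\ 1/(8\theta)\}\big\rfloor\ge1 .$$

{\bf Step 1.} We compute some norms. First note that
\begin{equation}\label{vanish}
\tV_n^\lambda=0\quad\text{for }n\le0,\quad\text{if }\lambda^2>-1
\text{ and }-1/2\le(\lambda,\alpha)\le-2/k .
\end{equation}
Indeed, by Lemma \ref{weights} only the case $n=\lambda^2=0$ needs attention.
Then $e(0)$ maps $\tV_0^\lambda$ injectively to $\tV_0^{\lambda+\alpha}$. The
latter is zero since $0<-(\lambda+\alpha)^2/2<1/2$. The conditions in
\eqref{vanish} hold for $\xi+\alpha$ and $\xi+2\alpha$. They also hold for
$2\xi+i\alpha$ with $0\le i\le2N$, because $i<d$ and
$(2\xi+i\alpha)^2>-4i\theta\ge-1$.

Put $x_i=e(0)^ix$, $a_i=(i+1)(d-i)$ and $b_i=a_0\cdots a_{i-1}$, so that
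$\la x_i,x_i\ra=sb_i$. Let $y=-s\phi x$. We have $\tV_0^{\pm\xi}=0$ and
$\tV_1^0=\h$. It follows that
$$y(n)^*=s\,x(-n),\qquad[x(1),y(-1)]=\xi(0)+1,\qquad e(0)y=0 .$$
Let $u=y(-1)x\in\tV_2^0$. Then $e(0)^iu=y(-1)x_i$. For $i\le2N$ we have
$x(1)x_i=0$ by \eqref{vanish}, and so
\begin{equation}\label{norms}
\la e(0)^iu,e(0)^iu\ra=s\la x_i,x(1)y(-1)x_i\ra=(1+\xi^2-i\theta)\,b_i .
\end{equation}

{\bf Step 2.} We turn \eqref{norms} into an upper bound. On the zero weight
space of an integrable $sl_2$-module, $\Omega=fe$ has eigenvalues $j(j+1)$
with $j\in\Z_{\ge0}$, and
$$f^ie^i=\pi_i(\Omega),\qquad\pi_i(t)=\prod_{j<i}\big(t-j(j+1)\big).$$
Give $E$ the positive definite form $s\la\cdot,\cdot\ra$, and give
$\mathrm{End}\,E$ the Hilbert--Schmidt form and the adjoint action. Let
$\Pi_i$ be the orthogonal projection onto $\C x_i$. For a real polynomial $p$
put
$$\Lambda(p)=\la u,p(\Omega)u\ra,\qquad
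\Lambda_0(p)=\la\Pi_0,p(\Omega)\Pi_0\ra .$$
As $(\ad e)^i\Pi_0=e^i\Pi_0$, we have $\Lambda_0(\pi_i)=b_i$. The identity
$t\pi_i=\pi_{i+1}+i(i+1)\pi_i$ gives $\Lambda_0(t\pi_i)=(i+1)d\,b_i$. So
\eqref{norms} says that
$$\Lambda(p)=\Lambda_0\big((1+\xi^2+\theta-t/k)\,p\big)
\qquad\text{if }\deg p\le2N .$$
If in addition $p$ is nonnegative at all $j(j+1)$, then
$\Lambda(p)\le4\Lambda_0(p)$.

We now choose $p$. Let $G=\sum_ig_i\Pi_i$, where $g_i=(N-i)^2$ for $i<N$ and
$g_i=0$ otherwise. Since
$$\Omega\Pi_i=(a_{i-1}+a_i)\Pi_i-a_{i-1}\Pi_{i-1}-a_i\Pi_{i+1},$$
we have $G=q(\Omega)\Pi_0$ for a real polynomial $q$ of degree less than $N$.
Take $p=\pi_2q^2$. It has degree at most $2N$ and is nonnegative at all
$j(j+1)$. Therefore
\begin{equation}\label{upper}
\Lambda(p)\le4\|(\ad e)^2G\|^2
=4\sum_{i<N}(g_i-2g_{i+1}+g_{i+2})^2a_ia_{i+1}\le32N^3d^2 .
\end{equation}
We also need $q(6)$. The operator $\sum_i\rho_i\Pi_i$, with
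$\rho_i=1-\frac{6i(d-i)}{d(d-1)}$, is an eigenvector of $\Omega$ with
eigenvalue $6$. Here $\rho_0=1$ and $\rho_i\ge1/2$ for $i<N$. Pairing it with
$G$ gives
\begin{equation}\label{q6}
q(6)=\sum_i\rho_ig_i\ge N^3/6 .
\end{equation}

{\bf Step 3.} We obtain a lower bound from the unitarity of $V$. Let $S$ be
the subspace of weight two and degree zero in
$L_\alpha\otimes M(\alpha^\perp)$. Then
$$S=\C\omega_\alpha\oplus M(\h)_2\ \subset\ V_2\oplus M(\h)_2=\tV_2^0,$$
where $\omega_\alpha$ is the parafermion Virasoro vector of $L_\alpha$. So
$S$ is nondegenerate, and its orthogonal complement in $\tV_2^0$ lies in
$V_2$ and is positive definite. Both are stable under the self-adjoint
operator $\Omega$, whose eigenvalues on $S$ are among $0,2,6$. If $u'$ is the
component of $u$ in $S$, it follows that
$$\Lambda(p)\ge\la u',p(\Omega)u'\ra=q(6)^2\la e(0)^2u',e(0)^2u'\ra .$$

The vector $e(0)^2u'$ is a multiple of $v=e(-1)e$, and
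$\la v,v\ra=2k(k-1)$. By \eqref{vanish} for $\xi+\alpha$ and $\xi+2\alpha$,
we have $x(1)v=-x_1(0)e=x_2$. As $f(0)^2v\in S$, we get
$$\la v,e(0)^2u'\ra=\la v,y(-1)x_2\ra=s\la x_2,x_2\ra=2d(d-1).$$
Together with \eqref{q6}, this gives
\begin{equation}\label{lower}
\Lambda(p)\ge q(6)^2\,\frac{2d^2(d-1)^2}{k(k-1)}
\ge\frac{N^6}{36}\,\theta^2d^2 .
\end{equation}

Comparing \eqref{upper} and \eqref{lower}, we find $\theta^2N^3\le1152$. Now
$N\ge1/(16\theta)$ or $N\ge d/24$. The first case gives
$\theta>2\cdot10^{-7}$, contrary to $\theta\le3\delta$. The second gives
$d^5\le24^3\cdot1152\,k^2<28^5k^2$, as required.
\end{proof}

\begin{prop}\label{small}
If $k_i\ge10^{55}$ and $|(\alpha_i,\alpha_j)|\le\delta$ for all $i,j$, then
the Cartan form is positive semidefinite.
\end{prop}

\begin{proof}
Call a set $X$ of roots small if $|(\beta,\beta')|\le\delta$ for all
$\beta,\beta'\in X$. Let $X$ be small, and let $s_\alpha$ be the reflection
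in $\alpha\in X$. For $\beta,\beta'\in X$, Proposition \ref{gap} gives
\begin{align*}
|(s_\alpha\beta,\beta')|
&\le|(\beta,\beta')|+k_\alpha|(\alpha,\beta)(\alpha,\beta')|\\
&\le28k_\beta^{-3/5}+784k_\alpha^{-1/5}\le\delta .
\end{align*}
So $X\cup s_\alpha X$ is small. Starting from $\{\alpha_1,\dots,\alpha_r\}$,
we conclude that the set of all roots is small.

The numbers $(w\alpha_i,\alpha_j)$, $w\in W$, are thus bounded, and they lie
in $\frac1{k_j}\Z$. So $W$ acts through a finite group on
$(Q/Q_0)\otimes\R$, where $Q_0$ is the radical. Choose a $W$-invariant
Euclidean structure on this space. The Cartan form is represented by a
self-adjoint operator commuting with $W$. This operator preserves the
$(-1)$-eigenspace $\R\alpha_i$ of the $i$th reflection, and its eigenvalue
there is positive since $\alpha_i^2>0$. The $\alpha_i$ span the space, so the
operator is positive definite.
\end{proof}

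We can now prove the main theorem.

\begin{thm}\label{main}
There is an absolute constant $\epsilon>0$ with the following property. Let
$V$ be a simple unitary vertex operator algebra with $V_1=0$, generated by
parafermion subalgebras $P_1,\dots,P_r$ of $\sigma$-type. Suppose that
$$k_i\ge1/\epsilon\quad\text{for all }i,\qquad
\la\omega_i,\omega_j\ra\le\epsilon\quad\text{for }i\ne j .$$
Then $V$ is isomorphic to some $K(\g,H,\ell)$, and each $P_i$ corresponds to
the subalgebra of a real root. In particular, $V$ is rational and
$C_2$-cofinite. Conversely, every $K(\g,H,\ell)$ whose real roots have levels
at least $6/\epsilon$ has such a set of generators.
\end{thm}

\begin{proof}
Take $\epsilon=10^{-55}$. By Lemma \ref{cartan}, a reduced Cartan form
satisfies the hypothesis of Proposition \ref{small}, so it is positive
semidefinite. Theorem \ref{semi} identifies $V$. The other assertions follow
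from Theorem \ref{examples}.
\end{proof}

\begin{rmk}
Proposition \ref{small} shows that the bilinear form of a Kac--Moody algebra
of indefinite type, scaled so that all the $k_i$ are large, is never a Cartan
form. It may be compared with the positive semidefiniteness theorem for
extended affine Lie algebras \cite{AABGP}.
\end{rmk}

\begin{rmk}
We have not tried to optimize $\epsilon$. We do not know whether the
condition on $\la\omega_i,\omega_j\ra$ holds automatically for distinct
subalgebras of large level. If it does, Theorem \ref{main} classifies all
systems of $\sigma$-type at large level.
\end{rmk}

\end{document}
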